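\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\gr}{\gamma_{\rm gr}}

\title{Grundy domination in Kneser graphs: a sharp Erd\H{o}s--Ko--Rado threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of vertices of a graph is legal if each term dominates a vertex that no earlier term dominates. The Grundy domination number is the greatest length of a legal sequence, and it is at least the independence number. Bre\v{s}ar, Kos, and Torres [Ars Math. Contemp. 17 (2019)] showed that for the Kneser graph $\KG_{n,k}$ it equals the Erd\H{o}s--Ko--Rado bound $\binom{n-1}{k-1}$ when $n$ is large in terms of $k$. We prove that, for $k\geq 2$ and $n\geq 2k+1$, this equality holds if and only if $n\geq 3k$. This confirms a conjecture of Camp\^elo and Sever\'in [Discrete Appl. Math. 301 (2021)].

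\noindent We also settle the companion problem on zero forcing. For all $k\geq 3$ and $n\geq 2k+1$, the zero forcing number of $\KG_{n,k}$ is $\binom nk-\binom{2k}{k}$, a value previously known for $n\geq 3k$. The analogous formulas for generalized Kneser graphs and their $q$-analogues follow.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The Erd\H{o}s--Ko--Rado theorem and Grundy domination}
Throughout, $k\geq 2$ and $n\geq 2k+1$ are integers, $[n]=\{1,\ldots,n\}$, and $\binom{[n]}{k}$ is the family of $k$-subsets of $[n]$. A family is {\it intersecting} if no two of its members are disjoint. The basic example is the {\it star} $\St_1=\{A\in\binom{[n]}k:1\in A\}$. The {\it Kneser graph} $\KG_{n,k}$ has vertex set $\binom{[n]}{k}$, and its edges join disjoint sets. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, its independence number is $|\St_1|=\binom{n-1}{k-1}$.

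Let $N[v]$ denote the closed neighborhood of a vertex $v$ in a graph $G$. A sequence $v_1,\ldots,v_m$ of vertices is {\it legal} if for every $i$ there is a vertex
\begin{equation}\label{eq:legal}
w_i\in N[v_i]\setminus\bigcup_{j<i}N[v_j].
\end{equation}
The greatest length of a legal sequence is the {\it Grundy domination number} $\gr(G)$, introduced in~\cite{BGMRR}. Any ordering of an independent set is legal, so $\gr(\KG_{n,k})\geq\binom{n-1}{k-1}$, and a matching upper bound is a strengthening of the Erd\H{o}s--Ko--Rado theorem. Bre\v{s}ar, Kos, and Torres obtained this strengthening for large $n$.

\begin{alphtheorem}[\cite{BKT}]\label{thm:BKT}
For every $k\geq 2$ there is an integer $n_0(k)$ such that $\gr(\KG_{n,k})=\binom{n-1}{k-1}$ for all $n\geq n_0(k)$.
\end{alphtheorem}

The least possible value of $n_0(2)$ is $6$, and the threshold was left undetermined for $k\geq 3$. Camp\^elo and Sever\'in studied Kneser graphs with up to $800$ vertices by computer. They improved the known bounds in several cases and were led to the following conjecture.

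\begin{conjecture}[\cite{CS}]\label{conj}
For every $k\geq2$, the least possible value of $n_0(k)$ in Theorem~\ref{thm:BKT} is $3k$.
\end{conjecture}

Our main result confirms the conjecture for every $k$.

\begin{theorem}\label{main}
Let $k\geq 2$ and $n\geq 2k+1$. Then
$$\gr(\KG_{n,k})=\binom{n-1}{k-1}$$
if and only if $n\geq 3k$.
\end{theorem}

Recording each $w_i$ together with $v_i$ turns this into a statement about pairs of sets.

\begin{definition}\label{def:legal}
A sequence $(A_1,B_1),\ldots,(A_m,B_m)$ of pairs of $k$-subsets of $[n]$ is a {\it legal system} if
\begin{enumerate}
\item[(a)] for each $i$, either $A_i=B_i$ or $A_i\cap B_i=\varnothing$, and
\item[(b)] $A_j\neq B_i$ and $A_j\cap B_i\neq\varnothing$ whenever $j<i$.
\end{enumerate}
The pair $(A_i,B_i)$ is {\it diagonal} if $A_i=B_i$, and {\it proper} otherwise.
\end{definition}

Thus $\gr(\KG_{n,k})$ is the greatest length of a legal system. The {\it reverse} $(B_m,A_m),\ldots,(B_1,A_1)$ of a legal system is again legal. The diagonal pairs form an intersecting family, and the skew version of Bollob\'as's theorem allows at most $\binom{2k}k$ proper pairs. Hence $m\leq\binom{n-1}{k-1}+\binom{2k}{k}$. Theorem~\ref{main} says that the second term can be dropped exactly when $n\geq 3k$.

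\subsection{Zero forcing in Kneser graphs and their generalizations}
Color some vertices of a graph $G$ black and the others white. Whenever a black vertex has exactly one white neighbor, that neighbor turns black. The {\it zero forcing number} $Z(G)$ is the least size of an initial black set that eventually turns every vertex black. It was introduced in~\cite{AIM} as an upper bound on the nullity of a symmetric matrix whose off-diagonal nonzero entries correspond exactly to the edges of $G$.

Let $\gr^Z(G)$ be the greatest length of a legal sequence for which one can take $w_i\neq v_i$ in~\eqref{eq:legal} for every $i$. It was shown in~\cite{BBG} that if $G$ has no isolated vertices, then
\begin{equation}\label{eq:dual}
Z(G)=|V(G)|-\gr^Z(G).
\end{equation}
So $Z(\KG_{n,k})$ is governed by the legal systems in which every pair is proper.

\begin{alphtheorem}[\cite{BKT}]
For $k\geq 2$ and $n\geq 2k+1$ we have $Z(\KG_{n,k})\geq\binom nk-\binom{2k}k$, with equality if $n\geq 3k+1$.
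\end{alphtheorem}

The range $2k+1\leq n\leq 3k$ was left open in~\cite{BKT}. Abiad, Simoens, and Zeijlemaker~\cite{ASZ} considered the {\it generalized Kneser graph} $\KG_{n,k,t}$, in which two $k$-subsets of $[n]$ are adjacent if they share at most $t$ elements. For $t\leq k-3$, their results give $Z(\KG_{n,k,t})=\binom nk-\binom{2k-2t}{k-t}$ when $n\geq\max\{3k-2t,2k+1\}$. In particular, they cover $\KG_{3k,k}$ for $k\geq3$. On the basis of computations, they suggested that the formula may hold for all $n\geq 2k+1$ and $t\leq k-3$. We show that it does. The essential case is $t=0$.

\begin{theorem}\label{zero}
For all $k\geq 3$ and $n\geq 2k+1$,
$$Z(\KG_{n,k})=\binom nk-\binom{2k}{k}.$$
\end{theorem}

The assumption $k\geq 3$ is needed, since the Petersen graph $\KG_{5,2}$ has zero forcing number $5$~\cite{AIM}. Let $\KG^q_{n,k,t}$ be the graph on the $k$-dimensional subspaces of $\mathbb F_q^n$ in which two subspaces are adjacent if their intersection has dimension at most $t$. Its zero forcing number was found in~\cite{ASZ} for $n\geq\max\{3k-2t+1,2k+1\}$.

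\begin{corollary}\label{cor:gen}
Let $k$ and $t$ be integers with $0\leq t\leq k-3$.
\begin{enumerate}
\item[(a)] For every $n\geq 2k-t+1$, we have $Z(\KG_{n,k,t})=\binom nk-\binom{2k-2t}{k-t}$.
\item[(b)] For every $n\geq 2k-t$ and every prime power $q$, we have $Z(\KG^q_{n,k,t})=\genfrac{[}{]}{0pt}{}{n}{k}_q-\binom{2k-2t}{k-t}$.
\end{enumerate}
\end{corollary}

\section{Proofs}

Throughout the proof of Theorem~\ref{main} we write $d=n-2k$. For some values of $d$ the upper bound has a short algebraic proof, which we use to dispose of small parameters. It combines the rank bound for legal sequences (see Lin~\cite{Lin}) with a congruence of the kind used by Frankl and Wilson~\cite{FW}.

\begin{lemma}\label{lem:prime}
If $d$ is divisible by a prime power $q\geq k$, then every legal system has at most $\binom{n-1}{k-1}$ pairs.
\end{lemma}

\begin{proof}
Let $q$ be a power of the prime $p$. For a $k$-set $A$, let $x_A\in\mathbb F_p^{\St_1}$ be the indicator vector of the members of $\St_1$ that are equal to $A$ or disjoint from $A$. We claim that $x_A\cdot x_B\neq0$ if and only if $A$ and $B$ are equal or disjoint.

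If $1\in A$, then $x_A$ is the unit vector at $A$ and the claim is clear. The same holds if $1\in B$. If $1\notin A\cup B$ and $|A\cap B|=s$, then $x_A\cdot x_B=\binom{d+s-1}{k-1}$. In $\mathbb F_p[[z]]$ we have $(1+z)^d\equiv 1\pmod{z^q}$, so $x_A\cdot x_B$ is the coefficient of $z^{k-1}$ in $(1+z)^{s-1}$. This coefficient is $(-1)^{k-1}$ for $s=0$, zero for $0<s<k$, and $1$ for $s=k$. The claim follows.

For a legal system, the $m\times m$ matrix $(x_{A_j}\cdot x_{B_i})$ is therefore triangular with nonzero diagonal. Hence $m\leq|\St_1|$.
\end{proof}

Suppose that $d\geq k$. If $k\leq 3$ or $d\leq 5$, then $d$ has a prime power divisor that is at least $k$. So it remains to treat the range
\begin{equation}\label{eq:range}
k\geq 4\quad\text{and}\quad d\geq\max\{k,6\}.
\end{equation}
We need the skew Bollob\'as theorem of Frankl and Kalai, and Lov\'asz's form of the Kruskal--Katona theorem.

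\begin{alphtheorem}[\cite{F82,K84}]\label{thm:skew}
Let $(A_1,B_1),\ldots,(A_m,B_m)$ be pairs of disjoint sets with $|A_i|\leq a$ and $|B_i|\leq b$. If $A_j\cap B_i\neq\varnothing$ whenever $j<i$, then $m\leq\binom{a+b}{a}$.
\end{alphtheorem}

\begin{alphtheorem}[{\cite[Problem 13.31]{L79}}]\label{thm:KK}
Let $z\geq i\geq 1$, with $z$ real. If $\mathcal C$ is a family of at least $\binom zi$ sets of size $i$, then at least $\binom z{i-1}$ sets of size $i-1$ are contained in members of $\mathcal C$.
\end{alphtheorem}

For a finite set $X$ of integers, let $(e_x)_{x\in X}$ be the standard basis of $\mathbb C^X$. For $A\subseteq X$, let $e_A$ be the exterior product of the vectors $e_x$, $x\in A$, in increasing order. A linear map and the maps it induces on exterior powers are denoted by the same letter.

\begin{definition}
A family $\A\subseteq\binom Xk$ is {\it free} if there is a linear map $\pi:\mathbb C^X\to\mathbb C^{2k}$ such that the vectors $\pi(e_A)$, $A\in\A$, are linearly independent. For $\A,\B\subseteq\binom Xk$, let $E(\A,\B)$ be the number of $(k-1)$-subsets of $X$ that are disjoint from some member of $\A$ and from some member of $\B$.
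\end{definition}

In a legal system, the sets $A_i$ of the proper pairs form a free family, and so do the sets $B_i$ of the proper pairs. This is Lov\'asz's exterior algebra argument~\cite{L77}: if any $2k$ of the vectors $\pi(e_x)$ are independent, then for proper pairs the product $\pi(e_{A_j})\wedge\pi(e_{B_i})$ is zero when $j<i$ and nonzero when $j=i$. A subfamily of a free family is free, on any ground set that contains its members.

The next two lemmas give a lower bound on $E(\A,\B)$ for free families. A family of sets of positive integers is {\it shifted} if it is closed under replacing an element of a member by a smaller positive integer outside that member. We apply a form of Kalai's algebraic shifting~\cite{K02} to the two families in opposite directions. As in Woodroofe~\cite{W}, the shifting is carried out by the Borel fixed point theorem~\cite[Theorem~10.4]{Bo}: a connected solvable linear algebraic group acting on a nonempty complex projective variety has a fixed point.

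For $d\geq k$, put
$$w_s=\binom{d-1-s}{d-k}\quad\text{for }0\leq s\leq k-1,\qquad w_s=0\quad\text{for }s\geq k.$$

\begin{lemma}\label{lem:shift}
Let $d\geq k$ and let $\A,\B\subseteq\binom{[n-1]}k$ be free. Then there are shifted families $\A',\B'\subseteq\binom{[2k]}k$ with $|\A'|=|\A|$ and $|\B'|=|\B|$ such that
$$E(\A,\B)\geq\sum_{i,j\geq0}a_ib_jw_{i+j},$$
where $a_i$ and $b_i$ are the numbers of members of $\A'$ and $\B'$, respectively, with largest element $k+i$.
\end{lemma}

\begin{proof}
Let $V=\mathbb C^{n-1}$ and $E=E(\A,\B)$. Let $U,W\subseteq\bigwedge^kV$ be spanned by $\{e_A:A\in\A\}$ and $\{e_B:B\in\B\}$, respectively, and put $I=U\wedge\bigwedge^dV$ and $J=W\wedge\bigwedge^dV$. The space $I\cap J$ is spanned by those $e_T$ for which $|T|=k+d$ and $T$ contains a member of each family. Since $n-1-(k+d)=k-1$, we have $\dim(I\cap J)=E$.

The pairs $(g,h)\in GL(V)^2$ with $\dim(gI+hJ)\geq\dim(I+J)$ form a nonempty Zariski open set, which is dense. For such a pair we have $\dim(gI\cap hJ)\leq E$. As $gU\wedge hW\wedge\bigwedge^{d-k}V\subseteq gI\cap hJ$, the inequality
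\begin{equation}\label{eq:closed}
\dim\Big(U'\wedge W'\wedge{\textstyle\bigwedge^{d-k}}V\Big)\leq E
\end{equation}
holds for $(U',W')=(gU,hW)$. It is an upper bound on the rank of a linear map, so it defines a closed subset of the product of the two Grassmannians. Therefore~\eqref{eq:closed} holds for all $U'\in O_U$ and $W'\in O_W$, where $O_U$ and $O_W$ are the closures of the $GL(V)$-orbits of $U$ and $W$.

Let $V_0=\langle e_1,\ldots,e_{2k}\rangle\subseteq V$. Since $\A$ is free, some linear map $\pi:V\to V_0$ induces an injective map on $U$. Then
$$\pi U=\lim_{\varepsilon\to0}(\pi+\varepsilon\,{\rm id})U\in O_U.$$
So the members of $O_U$ contained in $\bigwedge^kV_0$ form a nonempty closed subset of the Grassmannian. This subset is stable under the group of invertible upper triangular matrices, and hence it contains a fixed point $U'$ of that group. The diagonal matrices act on the vectors $e_A$ with distinct characters, so $U'=\langle e_A:A\in\A'\rangle$ for some $\A'\subseteq\binom{[2k]}k$ with $|\A'|=|\A|$. Invariance under the maps $e_j\mapsto e_j+e_i$, $i<j$, shows that $\A'$ is shifted.

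We obtain $\B'$ from $W$ in the same way. Let $\rho(x)=n-x$ for $x\in[n-1]$. Since $O_W$ is stable under $GL(V)$, it contains $W'=\langle e_{\rho(B)}:B\in\B'\rangle$.

Take $A\in\A'$ and $B\in\B'$ with largest elements $k+i$ and $k+j$, where $i+j\leq k-1$. Then $\max A<\min\rho(B)$, and $d-1-i-j$ integers lie strictly between these two numbers. Adding any $d-k$ of them to $A\cup\rho(B)$ gives a set $T$ for which $e_T$ lies in the space in~\eqref{eq:closed}. There are $w_{i+j}$ choices. The set $T$ determines $A$ and $\rho(B)$ as its first and last $k$ elements, so all the sets obtained are distinct. The lemma now follows from~\eqref{eq:closed}.
\end{proof}

\begin{lemma}\label{lem:common}
Assume~\eqref{eq:range}. Let $\A,\B\subseteq\binom{[n-1]}k$ be free families with $|\A|=|\B|=y\leq\binom{2k-1}{k}$, and suppose that every member of $\A$ meets every member of $\B$. Then $E(\A,\B)\geq 5y/2$.
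\end{lemma}

\begin{proof}
We may assume that $y\geq1$. We use the notation of Lemma~\ref{lem:shift} and put $f(i)=a_0+\cdots+a_i$. Suppose that $c_0,c_1,\ldots$ are nonnegative numbers whose partial sums up to each index $i\leq k-1$ are at most those of $(a_i)$ and those of $(b_i)$. The sequence $(w_s)$ is nonincreasing and vanishes for $s\geq k$. So summation by parts, first in $i$ and then in $j$, gives
\begin{equation}\label{eq:abel}
E(\A,\B)\geq\sum_{i,j}a_ib_jw_{i+j}\geq\sum_{i,j}c_ib_jw_{i+j}\geq\sum_{i,j}c_ic_jw_{i+j}.
\end{equation}
The lower bounds on $f$ proved below apply equally to the partial sums of $(b_i)$. We distinguish three cases.

\begin{enumerate}
\item[(i)] $y\leq2$.

\noindent Any $A\in\A$ and $B\in\B$ satisfy $|A\cup B|\leq 2k-1$. Hence $E(\A,\B)\geq\binom d{k-1}\geq d\geq 6$.

\item[(ii)] $3\leq y\leq k$.

\noindent If $i\geq1$ and $a_i>0$, then $[k-1]\cup\{k+i-1\}\in\A'$ because $\A'$ is shifted, so $a_{i-1}>0$. Thus $f(i)\geq\min\{i+1,y\}$, and we may take $c_i=1$ for $i<y$ and $c_i=0$ otherwise. By~\eqref{eq:abel}, $E(\A,\B)$ is at least the number of pairs $(i,j)$ with $0\leq i,j<y$ and $i+j\leq k-1$. This number is at least $8$ if $y=3$, and at least $\binom{y+1}2\geq 5y/2$ if $y\geq4$.

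\item[(iii)] $y\geq k+1$.

\noindent Write $y=\binom{k+u}k$ with $u$ real and $1\leq u\leq k-1$. We first show, by the argument of~\cite{F84}, that
\begin{equation}\label{eq:partial}
f(i)\geq\binom{i+u}{i}\qquad\text{for }0\leq i\leq k.
\end{equation}
This holds for $i=k$. Suppose that it holds for some $i\geq1$ but fails for $i-1$. Then the family
$$\mathcal C=\{[k+i]\setminus A:\ A\in\A',\ \max A=k+i\}$$
consists of $a_i>\binom{i-1+u}{i}$ sets of size $i$. By Theorem~\ref{thm:KK}, at least $\binom{i-1+u}{i-1}$ sets of size $i-1$ lie in members of $\mathcal C$. Their complements in $[k+i-1]$ belong to $\A'$, since $\A'$ is shifted. So~\eqref{eq:partial} holds for $i-1$, a contradiction.

By~\eqref{eq:partial}, we may let $c_i$ be the coefficient of $z^i$ in $(1-z)^{-u}$. For $s\leq k-1$, the number $w_s$ is the coefficient of $z^{k-1-s}$ in $(1-z)^{-(d-k+1)}$. Therefore~\eqref{eq:abel} gives
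$$E(\A,\B)\geq[z^{k-1}](1-z)^{-(2u+d-k+1)}=\binom{2u+d-1}{k-1}.$$
Now $k(k+2u)^2-(k+u)^3=u(k^2+ku-u^2)\geq0$. Together with $u\geq1$, this yields
$$\frac1y\binom{2u+k-1}{k-1}=\frac{k}{k+u}\prod_{i=1}^{k-1}\frac{i+2u}{i+u}\geq\frac{k(k+2u)^2}{(k+u)^3}\prod_{i=1}^{k-3}\frac{i+2}{i+1}\geq\frac{k-1}{2}.$$
Since $d\geq k$, this finishes the proof for $k\geq6$. For $k\in\{4,5\}$ we use $d\geq6$ and $u\leq k-1$. If $k=5$, then
$$\frac{E(\A,\B)}y\geq 2\cdot\frac{2u+5}{2u+1}\geq\frac{26}{9}>\frac52,$$
and if $k=4$, then
\[\frac{E(\A,\B)}y\geq\frac32\cdot\frac{(2u+5)(2u+4)}{(2u+2)(2u+1)}\geq\frac{165}{56}>\frac52.\qedhere\]
\end{enumerate}
\end{proof}

Next we show that almost all diagonal pairs of a long legal system lie in one star. Theorem~\ref{thm:skew} bounds the number of pairs that must be discarded to leave an intersecting family, and a stability theorem then applies to that family. The same two steps are used for almost intersecting families in~\cite{GLPPS,T}.

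The {\it diversity} $\delta(\I)$ of a family $\I$ is the minimum, over $x\in[n]$, of the number of members of $\I$ that avoid $x$. We use the following version, due to Kupavskii and Zakharov, of a theorem of Frankl.

\begin{alphtheorem}[\cite{F87,KZ}]\label{thm:div}
Let $n>2k$, let $\I\subseteq\binom{[n]}k$ be intersecting, and let $v$ be a real number with $3\leq v\leq k$. If $\delta(\I)\geq\binom{n-v-1}{n-k-1}$, then
$$|\I|\leq\binom{n-1}{k-1}+\binom{n-v-1}{n-k-1}-\binom{n-v-1}{k-1}.$$
\end{alphtheorem}

\begin{lemma}\label{lem:div}
Assume~\eqref{eq:range}. If $\I\subseteq\binom{[n]}k$ is intersecting and $|\I|>\binom{n-1}{k-1}-\binom{2k}k$, then
$$5\delta(\I)+3\leq\binom{2k-2}{k-2}.$$
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:div}, we have $\delta(\I)<\binom{n-v-1}{n-k-1}$ for every $v\in[3,k]$ that satisfies
\begin{equation}\label{eq:v}
\binom{n-v-1}{k-1}-\binom{n-v-1}{n-k-1}\geq\binom{2k}k.
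\end{equation}
Put
$$\Delta_k=\binom{2k+1}{k-1}-\binom{2k}k=\frac{k^2-2k-2}{(k+1)(k+2)}\binom{2k}k.$$
For $k\geq4$, both $\Delta_k$ and $\binom{2k-2}{k-2}$ at least triple when $k$ increases by one. We have $\Delta_4=14$ and $\Delta_5=78$, so $\Delta_k\geq\binom{2k+1}2$ for $k\geq5$.

If $d\geq k+2$, then $n-k-1\geq 2k+1$, so $v=k$ satisfies~\eqref{eq:v} and $\delta(\I)=0$.

If $d=k+1$, then $k\geq5$ and $v=k-1$ satisfies~\eqref{eq:v}, so $\delta(\I)\leq2k$. The inequality $10k+3\leq\binom{2k-2}{k-2}$ reads $53\leq56$ for $k=5$, and so it holds for all $k\geq5$.

If $d=k\geq7$, then $v=k-2$ satisfies~\eqref{eq:v}, so $\delta(\I)<\binom{2k+1}2$. The inequality $5\binom{2k+1}2+3\leq\binom{2k-2}{k-2}$ reads $528\leq792$ for $k=7$, and so it holds for all $k\geq7$.

Finally, let $d=k=6$. Since $\binom{25/2}{5}>1015$, $\binom{25/2}{11}<33$, and $\binom{12}6=924$, the value $v=9/2$ satisfies~\eqref{eq:v}. Hence $\delta(\I)\leq32$, and $163\leq\binom{10}4=210$.
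\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $2k+1\leq n\leq 3k-1$. Choose disjoint $k$-sets $A$ and $B$ that avoid $1$. List the pairs $(S,S)$ with $S\in\St_1$ and $S\cap B\neq\varnothing$, then the pair $(A,B)$, and then the pairs $(S,S)$ with $S\in\St_1$ and $S\cap B=\varnothing$. Every set $S$ in the last group meets $A$, because $[n]$ does not contain three pairwise disjoint $k$-sets. So this is a legal system of length $\binom{n-1}{k-1}+1$.

Now let $n\geq3k$. We only need the upper bound, and by Lemma~\ref{lem:prime} we may assume~\eqref{eq:range}. Suppose for a contradiction that $(A_1,B_1),\ldots,(A_m,B_m)$ is a legal system with $m>\binom{n-1}{k-1}$. By Definition~\ref{def:legal}, the sets $A_i$ are distinct, and so are the sets $B_i$. By Theorem~\ref{thm:skew}, at most $\binom{2k}k$ pairs are proper. So Lemma~\ref{lem:div} applies to the intersecting family $\I$ of sets that occur in diagonal pairs. After relabeling $[n]$, exactly $\delta=\delta(\I)$ members of $\I$ avoid $1$.

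We cut the system at a point that balances the sets outside $\St_1$. For $0\leq\tau\leq m$, let
\begin{align*}
\A_\tau&=\{A_j:\ j\leq\tau,\ (A_j,B_j)\text{ is proper, and }1\notin A_j\},\\
\B_\tau&=\{B_i:\ i>\tau,\ (A_i,B_i)\text{ is proper, and }1\notin B_i\}.
\end{align*}
The difference $|\A_\tau|-|\B_\tau|$ is nonpositive for $\tau=0$ and nonnegative for $\tau=m$. From $\tau-1$ to $\tau$ it increases by at most $2$, and by exactly $2$ only if $(A_\tau,B_\tau)$ is proper and $1\notin A_\tau\cup B_\tau$. Fix the least $\tau$ for which the difference is nonnegative, and put $x=|\A_\tau|$ and $y=|\B_\tau|$. Then $x\in\{y,y+1\}$, and if $x=y+1$, then $(A_\tau,B_\tau)$ is proper and $1\notin A_\tau\cup B_\tau$. Also, $2y\leq x+y\leq\binom{2k}k$, so $y\leq\binom{2k-1}{k}$.

The $m$ sets
\begin{equation}\label{eq:list}
A_1,\ldots,A_\tau,B_{\tau+1},\ldots,B_m
\end{equation}
are distinct, and exactly $x+y+\delta$ of them avoid $1$. Let $R$ be the number of members of $\St_1$ that are missing from~\eqref{eq:list}. Then $m=\binom{n-1}{k-1}-R+x+y+\delta$, so we reach a contradiction once we show that
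\begin{equation}\label{eq:goal}
R\geq x+y+\delta.
\end{equation}

Each of $A_1,\ldots,A_\tau$ meets each of $B_{\tau+1},\ldots,B_m$. Hence a member of $\St_1$ that is disjoint from some member of $\A_\tau$ and from some member of $\B_\tau$ is missing from~\eqref{eq:list}. Apply Lemma~\ref{lem:common}, on the ground set $[n]\setminus\{1\}$, to $\B_\tau$ and to any $y$ members of $\A_\tau$. We obtain
\begin{equation}\label{eq:R}
R\geq 5y/2.
\end{equation}
There are three cases.

\begin{enumerate}
\item[(i)] $\delta=0$.

\noindent If $y\geq1$, then~\eqref{eq:R} gives $R\geq2y+1\geq x+y$. If $x=y=0$, there is nothing to prove. Let $y=0$ and $x=1$. Since $n\geq3k$ and $1\notin A_\tau\cup B_\tau$, some $S\in\St_1$ is disjoint from $A_\tau\cup B_\tau$. Every set in~\eqref{eq:list} meets $A_\tau\cup B_\tau$, so $S$ is missing and $R\geq1$.

\item[(ii)] $\delta\geq1$ and $y\geq2\delta+2$.

\noindent By~\eqref{eq:R}, we have $R\geq2y+\delta+1\geq x+y+\delta$.

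\item[(iii)] $\delta\geq1$ and $y\leq2\delta+1$.

\noindent There is a diagonal pair $(A_s,B_s)=(C,C)$ with $1\notin C$. We claim that $R\geq\binom{2k-2}{k-2}$. Reversing the system and replacing $\tau$ by $m-\tau$ does not change the sets in~\eqref{eq:list}, so in proving the claim we may assume that $s\leq\tau$.

At least $\binom{2k-1}{k-1}$ members of $\St_1$ are disjoint from $C$. The sets $A_j$ with $j\leq s$ and the sets $B_i$ with $i>s$ all meet $C$. So a member of $\St_1$ that is disjoint from $C$ can occur in~\eqref{eq:list} only as $A_j$ with $s<j\leq\tau$. For such an index $j$, the set $B_j$ meets $C$, and hence $(A_j,B_j)$ is proper. As $j$ runs over these indices, the pairs $(A_j\setminus\{1\},B_j\setminus C)$ satisfy the hypothesis of Theorem~\ref{thm:skew} with $a=b=k-1$, because none of these $B_j$ contains $1$ and none of these $A_j$ meets $C$. So there are at most $\binom{2k-2}{k-1}$ such indices, and
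$$R\geq\binom{2k-1}{k-1}-\binom{2k-2}{k-1}=\binom{2k-2}{k-2}.$$
By Lemma~\ref{lem:div}, it follows that $R\geq5\delta+3\geq2y+1+\delta\geq x+y+\delta$.
\end{enumerate}
Thus~\eqref{eq:goal} holds in every case, and the proof is complete.
\end{proof}

For Theorem~\ref{zero} we must construct a legal system of $\binom{2k}k$ proper pairs on $2k+1$ points. The complementary pairs $(C,[2k]\setminus C)$ satisfy every requirement except $A_j\neq B_i$. We repair this with the one remaining point, using the following notion.

\begin{definition}
A {\it bisection} of a $2k$-set is an unordered partition into two $k$-sets, called its {\it sides}. A {\it face} of a bisection is a $(k-1)$-subset of one of its sides. A family of bisections is {\it peelable} if it can be ordered so that each member has a {\it new face}, that is, a face that is not a face of any earlier member.
\end{definition}

\begin{lemma}\label{lem:peel}
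For every $k\geq3$, the bisections of a $2k$-set can be partitioned into two peelable families.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=3$, take the ground set $\mathbb Z_5\cup\{\infty\}$. The bisections
$$\infty01|234,\qquad\infty12|340,\qquad\infty23|401,\qquad\infty34|012,\qquad\infty40|123$$
have the new faces $\infty0$, $\infty2$, $\infty3$, $\infty4$, and $13$, respectively. The other five bisections are their images under the permutation $x\mapsto2x$, which fixes $\infty$.

Let $k\geq4$, and write the ground set as $X=Y\cup\{1,2,3\}$ with $|Y|=2k-3$. The bisections of $Y\cup\{\infty\}$ are
$$[P]=\{P\cup\{\infty\},\,Y\setminus P\},\qquad P\in\binom Y{k-2}.$$
By induction, there is a partition $\binom Y{k-2}=\mathcal P_1\cup\mathcal P_2$ for which both families $\{[P]:P\in\mathcal P_i\}$ are peelable. The bisections of $X$ that split $\{1,2,3\}$ are
$$[P]_i=\big\{P\cup(\{1,2,3\}\setminus\{i\}),\ (Y\setminus P)\cup\{i\}\big\},\qquad P\in\binom Y{k-2},\quad i\in\{1,2,3\}.$$
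Call the remaining bisections of $X$ {\it unsplit}. For $i=1,2$, let $\mathcal Q_i$ consist of all the bisections $[P]_i$ and of those $[P]_3$ with $P\in\mathcal P_i$. Add the unsplit bisections to $\mathcal Q_1$. Then $\mathcal Q_1$ and $\mathcal Q_2$ partition the bisections of $X$. We show that $\mathcal Q_1$ is peelable. The proof for $\mathcal Q_2$ is obtained by exchanging $1$ and $2$ and omitting the unsplit bisections.

Order $\mathcal P_1$ as $P_1,\ldots,P_r$ so that each $[P_j]$ has a new face $S_j$. List the members of $\mathcal Q_1$ as follows: first
$$[P_1]_1,\ [P_1]_3,\ [P_2]_1,\ [P_2]_3,\ \ldots,\ [P_r]_1,\ [P_r]_3,$$
then the remaining $[P]_1$, and finally the unsplit bisections. We give a new face for each member.

\begin{enumerate}
\item[(i)] The set $Y\setminus P$ is a new face of $[P]_1$. Indeed, its other occurrences as a face are in $[P]_2$, in $[P]_3$, and in unsplit bisections, and none of these precedes $[P]_1$.

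\item[(ii)] Consider $[P_j]_3$, and suppose that $S_j=W\cup\{\infty\}$ with $W\subset P_j$. Then $W\cup\{1,2\}$ is a face of $[P_j]_3$. It is not a face of any $[P]_1$, since $[P]_1$ separates $1$ from $2$. It is not a face of $[P_h]_3$ with $h<j$, since $W\not\subseteq P_h$.

\item[(iii)] Consider $[P_j]_3$, and suppose that $S_j\subseteq Y$. Take the face $S_j\cup\{1\}$ if $S_j=P_j$, and the face $S_j\cup\{3\}$ if $S_j\subset Y\setminus P_j$. In either case this face meets both sides of $[P_j]_1$. For $h<j$, the set $S_j$ meets both $P_h$ and $Y\setminus P_h$, so the chosen face is not a face of $[P_h]_1$ or $[P_h]_3$.

\item[(iv)] An unsplit bisection has a side $W\cup\{1,2,3\}$ with $W\in\binom Y{k-3}$. Its face $W\cup\{1,3\}$ is a face of no other unsplit bisection. It is also not a face of any $[P]_1$ or $[P]_3$, since these separate $1$ from $3$.\qedhere
\end{enumerate}
\end{proof}

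\begin{proof}[Proof of Theorem~\ref{zero}]
By~\eqref{eq:dual} and Theorem~\ref{thm:skew}, it is enough to construct a legal system of $\binom{2k}k$ proper pairs on $[2k+1]$. Put $*=2k+1$. Let $\{C_1,D_1\},\ldots,\{C_r,D_r\}$ be a peelable family of bisections of $[2k]$, labeled so that the $i$th member has a new face $S_i\subset C_i$. Consider the sequence of proper pairs
\begin{equation}\label{eq:block}
(C_1,D_1),\ (D_1,S_1\cup\{*\}),\ \ldots,\ (C_r,D_r),\ (D_r,S_r\cup\{*\}).
\end{equation}
We check that it is legal. Sides of different bisections are distinct and intersect, so $D_i$ meets, and differs from, every earlier first component. The set $S_i$ meets $C_i$. It also meets both $C_j$ and $D_j$ for $j<i$, because it is contained in neither. Finally, $S_i\cup\{*\}$ differs from every first component, since these avoid $*$.

Form the system~\eqref{eq:block} for each of the two families given by Lemma~\ref{lem:peel}. Write down the first system, followed by the reverse of the second. In the first part, all first components are sides of bisections from the first family. In the second part, all second components are sides of bisections from the second family. So condition~(b) of Definition~\ref{def:legal} also holds between the two parts. The result is a legal system with two proper pairs for each bisection, and hence with $\binom{2k}k$ pairs in total.
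\end{proof}

For the corollary we need F\"uredi's threshold version of Theorem~\ref{thm:skew}, in the form stated in~\cite{ASZ}.

\begin{alphtheorem}[\cite{Fu}]\label{thm:Fu}
Let $U_1,\ldots,U_m$ and $W_1,\ldots,W_m$ be $k$-dimensional subspaces of a vector space over a field. If $\dim(U_i\cap W_i)\leq t$ for all $i$ and $\dim(U_j\cap W_i)>t$ whenever $j<i$, then $m\leq\binom{2k-2t}{k-t}$.
\end{alphtheorem}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Let $r=k-t\geq3$, and let $G$ be either of the two graphs. Theorem~\ref{thm:Fu}, applied to coordinate subspaces in case~(a), gives $\gr^Z(G)\leq\binom{2r}r$. By the proof of Theorem~\ref{zero}, we have $\gr^Z(\KG_{2r+1,r})=\binom{2r}r$. Passing to an induced subgraph cannot increase $\gr^Z$. So, by~\eqref{eq:dual}, it is enough to find $\KG_{2r+1,r}$ as an induced subgraph of $G$.

In case~(a) we have $n\geq2r+1+t$, and we add the same $t$ new elements to every $r$-subset of $[2r+1]$.

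In case~(b) we have $n\geq2r+t$. Choose independent vectors $v_1,\ldots,v_{2r}$ and a $t$-dimensional subspace $T$ that meets their span trivially. Put $v_{2r+1}=v_1+\cdots+v_{2r}$, so that any $2r$ of the vectors $v_i$ are independent. For $A\in\binom{[2r+1]}r$, let $U_A=T+\langle v_a:a\in A\rangle$. Since $|A\cup B|\leq2r$ for all $r$-sets $A$ and $B$, we have $\dim(U_A\cap U_B)=t+|A\cap B|$. Hence the subspaces $U_A$ induce a copy of $\KG_{2r+1,r}$.
\end{proof}

\end{document}
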